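\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\mA}{\mathrm{A}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mK}{\mathrm{K}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mM}{\mathrm{M}}
\newcommand{\mP}{\mathrm{P}}
\newcommand{\mQ}{\mathrm{Q}}
\newcommand{\mR}{\mathrm{R}}
\newcommand{\mS}{\mathrm{S}}
\newcommand{\mT}{\mathrm{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\su}{\mathsf{u}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{lem}{Lemma}[section]
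\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{pf}{\noindent\textbf{Proof:}\par}{\hfill$\Box$\par\medskip}

\title{\textbf{Scattering by time-periodic media: limiting absorption}\\
\textbf{without non-trapping, and convergence of harmonic balance}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scattering of scalar waves by a bounded lossless medium whose coefficients are periodic and smooth in time, but only bounded and measurable in space. In the frequency domain this is an infinite system of coupled Helmholtz equations. We reduce it to a contraction of the form ``identity + trace class'' and deduce a limiting absorption principle at almost every real frequency, with no non-trapping or smallness assumption. We then consider the truncation to $2N+1$ harmonics with an artificial absorption $\eps_N\to0$. It converges almost everywhere for every medium if and only if $\eps_N\log N\to\infty$. In particular the usual method, without absorption, can diverge at almost every frequency. This happens for a ring carrying an arbitrarily weak travelling modulation, for which the Manley--Rowe relation also fails.
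\end{abstract}

\section*{Introduction}

Materials whose parameters vary periodically in time are used to convert frequencies, to amplify signals and to break reciprocity, see \cite{Galiffi} for an overview. With the period normalized to $2\pi$, a wave of frequency $\omega$ that hits such a material generates all the frequencies $\omega+n$, $n\in\ZZ$. The scattering problem is therefore an infinite system of coupled Helmholtz equations, each with its own radiation condition. In practice one keeps the harmonics $|n|\leq N$ and solves the resulting finite system. This method, called harmonic balance or coupled harmonics, is a standard tool of the field \cite{Globosits,HD,TC}. It raises two questions. Can the infinite system be solved at real frequencies? Do the truncated solutions converge?

The classical scattering theory for time-periodic perturbations of the wave equation \cite{CS,Petkov,Vainberg,BP,Kian} continues the resolvent meromorphically across the real axis. For perturbations of the principal part it requires smooth coefficients and a non-trapping condition. This leaves out the most common devices, since a dielectric resonator is discontinuous and traps rays by total reflection. The obstruction is a real one: along a trapped ray the frequency may grow exponentially in time, and the energy with it \cite{PR,CR}. The self-adjoint methods available for the Schr\"odinger equation \cite{Yajima} do not apply, and neither do the results for most frequencies known in static trapping media \cite{LSW}.

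The analysis of the truncation was started recently by Nick, Hiptmair and Ammari \cite{NHA}, who point out that a rigorous understanding of coupled harmonics is lacking. On a bounded domain, they prove a Fredholm alternative for each fixed $N$, and consistency as $N\to\infty$ after discretization in space. Nick \cite{Nick} obtains bounds uniform in $N$ when $\Im\omega$ exceeds a threshold proportional to the strength of the modulation. To our knowledge both questions have remained open, at and near the real axis, for general media.

\medskip
Here we answer both questions for the equation
\begin{equation}\label{wave}
 \partial_t(\rho\,\partial_tU)-\mathrm{div}(a\nabla U)=F\quad\text{in }\RR\times\RR^d,\qquad d\geq2,
\end{equation}
with coefficients that are smooth in time and have no regularity in space. The modulation may have any size and the medium may be trapping. First, the infinite system is uniquely solvable for $\Im\omega>0$ outside a discrete set, and its solution has a limit at almost every real frequency (Theorem \ref{LAP}). This limit is the only possible solution with locally finite photon number (Proposition \ref{Unique}). Second, harmonic balance at the frequency $\omega+i\eps_N$ converges to this limit, for almost every real $\omega$, whenever $\eps_N\to0$ and $\eps_N\log N\to\infty$ (Theorem \ref{Conv}). Third, this condition is necessary: for an explicit ring resonator, the method diverges at almost every frequency whenever $\eps_N\log N$ stays bounded (Theorem \ref{Ring}). Although it is lossless, the same ring can absorb everything a source emits, in violation of the Manley--Rowe relation \cite{MR}.

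The analysis rests on a multiplier that makes the system accretive up to a Hilbert--Schmidt term, and that commutes with the truncation. Its main part is the sign of the frequency. This multiplier goes back to Kaplan \cite{Kaplan} for parabolic equations, and a variant is used for waves in \cite{LSZ}. It controls a norm of order $1/2$, whose special role for wave equations with variable coefficients appears in \cite{CDFM}. We then add an impedance term and transfer the problem to a contractive scattering operator, as is done in domain decomposition, see \cite{Despres} and \cite[Prop.~7.2 and 8.2]{Claeys}. The determinant of this operator serves as a scalar multiple in the sense of Sz.-Nagy and Foias \cite{SNF}.

The mechanism behind the counterexample is the frequency growth mentioned above, which is known in physics for gratings that move at the speed of light \cite{PGH}. Oliner and Hessel \cite{OH} had noticed that harmonic expansions break down in this regime for an infinite one-dimensional medium. Similar singular steady states are created by attractors of internal waves \cite{CSR,DZ}.

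\medskip
Sections \ref{S1} and \ref{S2} fix the notation and state the problem. Section \ref{S3} constructs the multiplier, and Section \ref{S4} solves a damped version of the system. The scattering operator is introduced in Section \ref{S5}. It yields limiting absorption in Section \ref{S6} and the convergence of harmonic balance in Section \ref{S7}. The last section treats the ring.

\section{Notation and functional setting}\label{S1}

Let $B\subset\RR^d$ be an open ball centered at the origin, with boundary $\Gamma$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $\mL^2(B)$. A star denotes the antidual, and the pairings $\langle\cdot,\cdot\rangle$ extend $\mL^2$ scalar products. For $n\in\ZZ$ and $v\in\mH^1(B)$ set
\[
 \jb{n}:=1+|n|,\qquad |v|_n^2:=\|\nabla v\|^2+\jb{n}^2\|v\|^2 .
\]
Our unknowns are sequences $u=(u_n)_{n\in\ZZ}$ of functions on $B$, called harmonics. We use $\bL:=\ell^2(\ZZ,\mL^2(B))$ and the spaces $\bH^\nu$, $\nu\in\RR$, with norms
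\[
 \|u\|_{\bH^\nu}^2:=\sum_n\jb{n}^{2\nu-2}|u_n|_n^2 .
\]
Thus $\bH^1$ is the energy space. We fix $s>d/2$ and put
\[
 \bX:=\bH^{1/2},\qquad\bW:=\bH^{-s},\qquad\cN(u):=\sum_n\jb{n}\|u_n\|^2\leq\|u\|_\bX^2 .
\]
The quantity $\cN(u)$ measures the wave action, or photon number, contained in $B$. We have $\bX\subset\bW$ and $\bW^*\subset\bX^*$, together with
\[
 \|f\|_{\bW^*}^2\leq\sum_n\jb{n}^{2s}\|f_n\|^2,\qquad\|f\|_{\bX^*}^2\leq\sum_n\jb{n}^{-1}\|f_n\|^2 .
\]
A scalar sequence acts on these spaces by multiplication, and $\Pi_N$ is the indicator of $\{|n|\leq N\}$. We call $u$ \emph{finite} if $u_n\in\mH^1(B)$ for all $n$ and $u=\Pi_Nu$ for some $N$.

We also need three classical facts about bounded holomorphic functions on a rectangle $G=I+i(0,\tau)$. They follow from their counterparts on the disc \cite[Chap.~2]{Duren}, \cite[\S V.2]{SNF}, since the conformal map extends analytically across the open interval $I$.
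\begin{itemize}
\item[(H1)] A bounded holomorphic function $F$, whose values are operators between separable Hilbert spaces, has a strong limit $F(\xi):=\lim_{\eps\downarrow0}F(\xi+i\eps)$ for almost every $\xi\in I$.
\item[(H2)] If $F$ is scalar and $F\not\equiv0$, then $\log|F|\in\mL^1_{\rm loc}(I)$. In particular $F(\xi)\neq0$ almost everywhere.
\item[(H3)] If scalar functions $F_j$ are uniformly bounded and converge pointwise to $F$ in $G$, and if $0\leq\eps_j\to0$, then $F_j(\cdot+i\eps_j)\to F$ weakly-$*$ in $\mL^\infty(I)$.
\end{itemize}
For (H3), note that the translated functions converge locally uniformly on a lower rectangle, so that on the disc their Taylor coefficients converge.

\section{Coupled harmonics formulation}\label{S2}

In \eqref{wave}, the function $\rho$ is real and the matrix $a$ is real symmetric. We write $\rho=\sum\rho_n(x)e^{-int}$, $a=\sum a_n(x)e^{-int}$ and $b_n:=\|\rho_n\|_{\mL^\infty}+\|a_n\|_{\mL^\infty}$. The following assumptions are in force in the whole article.
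\begin{gather}
 \rho\geq c_0>0,\quad a\geq c_0\Id,\quad\text{and }\rho=1,\ a=\Id\text{ outside a ball }B_0\Subset B,\tag{A1}\label{A1}\\
 b_n=O(\jb{n}^{-p})\quad\text{for every }p.\tag{A2}\label{A2}
\end{gather}
We use \eqref{A2} through $\jb{n}\leq\jb{m}\jb{n-m}$ and Young's inequality
\begin{equation}\label{Young}
 \sum_{n,m}\jb{n-m}^pb_{n-m}|x_n||y_m|\leq C_p\|x\|_{\ell^2}\|y\|_{\ell^2}.
\end{equation}
By Parseval's identity, \eqref{A1} gives $\sum_{n,m}(\rho_{n-m}w_m,w_n)\geq c_0\sum_n\|w_n\|^2$, and likewise for $a$.

For $\Im k\geq0$, $k\neq0$, let $\Lambda(k):\mH^{1/2}(\Gamma)\to\mH^{-1/2}(\Gamma)$ be the Dirichlet-to-Neumann map of the outgoing solutions of $\Delta v+k^2v=0$ outside $B$. It is holomorphic for $\Im k>0$. According to \cite[Thm.~3.4]{GS}, it is strongly continuous up to $\RR\setminus\{0\}$, and for all $g$,
\begin{equation}\label{DtN}
 \Re\langle\Lambda(k)g,g\rangle\leq0,\qquad\Re k\,\Im\langle\Lambda(k)g,g\rangle\geq0 .
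\end{equation}

Write $\omega=\xi+i\eps$, $\omega_n=\omega+n$ and $\xi_n=\xi+n$. For $U=\sum u_ne^{-i\omega_nt}$ and $F=\sum f_ne^{-i\omega_nt}$, Equation \eqref{wave} with outgoing conditions becomes
\begin{equation}\label{Pb}
 \mP(\omega)u=f,
\end{equation}
where, for $v\in\mH^1(B)$,
\[
 \langle(\mP(\omega)u)_n,v\rangle:=\sum_m\big\{(a_{n-m}\nabla u_m,\nabla v)-\omega_n\omega_m(\rho_{n-m}u_m,v)\big\}-\langle\Lambda(\omega_n)u_n,v\rangle_\Gamma .
\]
For each $n$, the map $u\mapsto(\mP(\omega)u)_n\in\mH^1(B)^*$ is bounded on every $\bH^\nu$, and \eqref{Pb} is understood harmonic by harmonic. An incident wave $u^{\rm inc}$ with finitely many harmonics is covered by the source $f=-[\Delta,\chi]u^{\rm inc}\in\bW^*$, where $\chi\in\mathcal{C}^\infty_c(B)$ equals $1$ near $\overline{B}_0$.

Harmonic balance is the problem
\begin{equation}\label{HB}
 u=\Pi_Nu,\qquad\Pi_N(\mP(\omega)u-f)=0 .
\end{equation}
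When it is uniquely solvable, we denote its solution by $\mR_N(\omega)f$. Set
\[
 \Phi_n(u):=\Im\langle\Lambda(\omega_n)u_n,u_n\rangle_\Gamma .
\]
For real $\omega$, this is proportional to the power radiated by the $n$-th harmonic divided by $\omega_n$. Testing \eqref{HB} with $u$ then gives the Manley--Rowe relation
\begin{equation}\label{MRrel}
 \sum_n\Phi_n(u)=-\Im\langle f,u\rangle .
\end{equation}

Replacing $\omega$ by $\omega+1$ in \eqref{Pb} only relabels the harmonics. So we fix an arbitrary open interval $I\Subset(0,1)$ and set
\[
 \eps_*:=c_0^{-1}\Big(1+\sum_n|n|b_n\Big),\qquad\tau:=\eps_*+1,\qquad G:=I+i(0,\tau).
\]
For $\omega\in\overline G$, both $|\omega_n|$ and $|\xi_n|$ are comparable to $\jb n$, and $\sigma_n:=\operatorname{sign}\xi_n$ does not depend on $\omega$. Constants $c,C>0$ may depend on the medium, $B$, $s$ and $I$, but never on $\omega\in\overline G$ or $N$. We often omit the argument $\omega$.

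\section{Accretivity up to a Hilbert--Schmidt term}\label{S3}

We combine two multiplier estimates. The first one expresses ellipticity in space.

\begin{lem}\label{Elliptic}
For each $\nu\in\RR$ there exist $L\geq1$ and $C_\nu$ such that, with $\theta_n:=(L+|n|)^{2\nu-2}$, all finite $u$ and all $\omega\in\overline G$ satisfy
\[
 \Re\langle\mP u,\theta u\rangle\geq\frac{c_0}{2}\sum_n\theta_n\|\nabla u_n\|^2-C_\nu\sum_n\theta_n\jb n^2\|u_n\|^2 .
\]
\end{lem}
\begin{pf}
The ratio $(L+|n|)/(L+|m|)$ and its inverse are at most $1+|n-m|/L$. Hence $|(\theta_n/\theta_m)^{1/2}-1|\leq CL^{-1}\jb{n-m}^p$, with $C$ and $p$ depending only on $\nu$. With $w_n=\theta_n^{1/2}\nabla u_n$, the gradient terms in $\langle\mP u,\theta u\rangle$ add up to $\sum(\theta_n/\theta_m)^{1/2}(a_{n-m}w_m,w_n)$. By \eqref{A1} and \eqref{Young}, the real part of this sum is at least $(c_0-C/L)\sum\|w_n\|^2$, and we take $L$ large. The terms containing $\rho$ are bounded by \eqref{Young}. The boundary terms have nonnegative real part by \eqref{DtN}.
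\end{pf}

The second estimate says that photons are created only through the coupling of positive with negative frequencies, and that this coupling is weak at high frequency.

\begin{lem}\label{Photon}
For all finite $u$ and all $\omega\in\overline G$,
\[
 -\Im\langle\mP u,\sigma u\rangle\geq c\,\eps\,\cN(u)+\sum_n|\Phi_n(u)|-C\|u\|_\bW^2 .
\]
\end{lem}
\begin{pf}
Set $\varrho_{nm}=(\rho_{n-m}u_m,u_n)$ and $h_{nm}=(a_{n-m}\nabla u_m,\nabla u_n)-(\xi_n\xi_m-\eps^2)\varrho_{nm}$. Both matrices are Hermitian. Symmetrizing in $(n,m)$ gives
\[
 -\Im\langle\mP u,\sigma u\rangle=\frac i2\sum_{n,m}(\sigma_n-\sigma_m)h_{nm}
 +\frac\eps2\sum_{n,m}(\sigma_n+\sigma_m)(\xi_n+\xi_m)\varrho_{nm}+\sum_n\sigma_n\Phi_n(u).
\]
The last sum equals $\sum|\Phi_n(u)|$ by \eqref{DtN}. If $\sigma_n\neq\sigma_m$, then $\jb n$ and $\jb m$ are at most $\jb{n-m}$. Since $|h_{nm}|\leq Cb_{n-m}|u_n|_n|u_m|_m$, the first sum is $O(\|u\|_\bW^2)$ by \eqref{Young}.

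For the second sum we use
\[
 \Big|\tfrac12(\sigma_n+\sigma_m)(\xi_n+\xi_m)-2|\xi_n\xi_m|^{1/2}\Big|\leq|n-m| .
\]
Indeed the left side is $(|\xi_n|^{1/2}-|\xi_m|^{1/2})^2$ for equal signs, and at most $|\xi_n|+|\xi_m|=|n-m|$ for opposite signs. By \eqref{A1} and \eqref{Young}, the second term is therefore at least $\eps\sum(2c_0|\xi_n|-C)\|u_n\|^2$. Finally $2c_0|\xi_n|-C\geq c\jb n-C'\jb n^{-2s}$ for all $n$, and $\eps\leq\tau$.
\end{pf}

\begin{prop}\label{Accretive}
There exist a bounded sequence $\mM=(\mM_n)$ with $|\mM_n|\geq1$ and an operator $\mK$ acting harmonic by harmonic, both independent of $\omega$, with the following properties. The operator $\mK$ is bounded on $\bL$ and from $\bW$ to $\bL$, it is Hilbert--Schmidt from $\bX$ to $\bL$, and $\Pi_N\mK$ has finite rank. Moreover
\[
 \mA(\omega):=\mM\,\mP(\omega)+2\mK^*\mK
\]
satisfies, for all finite $u$ and all $\omega\in\overline G$,
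\begin{equation}\label{Coer}
 \Re\langle\mA u,u\rangle\geq\|\mK u\|_\bL^2+\|u\|_\bW^2+c\,\eps\,\cN(u).
\end{equation}
\end{prop}
\begin{pf}
Take $\theta$ from Lemma \ref{Elliptic} with $\nu=-s$, and set $\mM_n=i\sigma_n+\gamma\theta_n$ with $\gamma>0$. Then $\Re\langle\mM\mP u,u\rangle=-\Im\langle\mP u,\sigma u\rangle+\gamma\Re\langle\mP u,\theta u\rangle$. For $\gamma$ large, the two lemmas provide $\kappa\geq1$ such that
\[
 \Re\langle\mM\mP u,u\rangle\geq c\,\eps\,\cN(u)+\sum_n\jb n^{-2s-2}\big(2\|\nabla u_n\|^2-(\kappa^2-1)\jb n^2\|u_n\|^2\big).
\]
Let $\mQ_n$ be the orthogonal projector of $\mL^2(B)$ onto the Neumann eigenfunctions with eigenvalue at most $\kappa^2\jb n^2$. Its rank is $O(\jb n^d)$ by Weyl's law, and
\[
 \kappa^2\jb n^2\|u_n\|^2\leq\|\nabla u_n\|^2+\kappa^2\jb n^2\|\mQ_nu_n\|^2 .
\]
So \eqref{Coer} holds with $(\mK u)_n:=\kappa\jb n^{-s}\mQ_nu_n$. Since $\cN(u)\leq\|u\|_\bX^2$, the squared Hilbert--Schmidt norm of $\mK:\bX\to\bL$ is at most $C\sum\jb n^{d-2s-1}$. This is finite because $s>d/2$. The other properties are immediate.
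\end{pf}

\section{Damped problem}\label{S4}

By \eqref{Coer} and the Lax--Milgram lemma, for $\omega\in\overline G$ and $g\in\bX^*$ there is a unique $u=\Pi_Nu$ with $\Pi_N(\mA u-g)=0$. We denote it by $\mA_N^{-1}g$. It depends continuously on $\omega\in\overline G$, and holomorphically on $\omega\in G$.

\begin{lem}\label{Stab}
For $\omega\in\overline G$, the solution $u=\mA_N^{-1}g$ satisfies
\begin{equation}\label{StabEq}
 \|u\|_\bW+\eps^{1/2}\|u\|_\bX\leq C\|g\|_{\bW^*},\qquad
 \eps^{1/2}\|u\|_\bW+\eps\|u\|_\bX\leq C\|g\|_{\bX^*}.
\end{equation}
\end{lem}
\begin{pf}
Apply Lemma \ref{Elliptic} with $\nu=1/2$. We have
\[
 |\langle\mP u,\theta u\rangle|=|\langle\mM^{-1}(g-2\mK^*\mK u),\theta u\rangle|\leq C\|g\|_{\bX^*}\|u\|_\bX+C\cN(u),
\]
hence $\|u\|_\bX^2\leq C\cN(u)+C\|g\|_{\bX^*}^2$. Together with \eqref{Coer}, this gives
\[
 \|u\|_\bW^2+\eps\|u\|_\bX^2\leq C|\langle g,u\rangle|+C\eps\|g\|_{\bX^*}^2 .
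\]
It remains to bound $|\langle g,u\rangle|$ by $\|g\|_{\bW^*}\|u\|_\bW$ or by $\|g\|_{\bX^*}\|u\|_\bX$.
\end{pf}

To pass to the limit $N\to\infty$ we use a cut-off that varies slowly in $\log\jb n$. For $N\geq2$ set
\[
 \zeta_n:=\min\{1,\max\{0,\,2-2\log\jb n/\log N\}\}.
\]
Then $\zeta_n=1$ for $\jb n\leq\sqrt N$ and $\zeta_n=0$ for $\jb n\geq N$. The inequality $|\log x-\log y|\leq|x-y|/\sqrt{xy}$ gives
\[
 |\zeta_n-\zeta_m|\leq\frac2{\log N}\,\frac{|n-m|}{\jb n^{1/2}\jb m^{1/2}} .
\]
The boundary terms of $\mP$ commute with $\zeta$, so \eqref{Young} yields
\begin{equation}\label{Comm}
 \|[\mP,\zeta]u\|_{\bX^*}\leq\frac C{\log N}\|u\|_\bX .
\end{equation}

\begin{prop}\label{Damped}
For $\omega\in G$ and $g\in\bX^*$, the equation $\mA u=g$ has a unique solution $u=\mA^{-1}g$ in $\bX$. It satisfies \eqref{StabEq}, and $\mA_N^{-1}g\to\mA^{-1}g$ in $\bX$. Moreover
\begin{equation}\label{Rate}
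 \|\mA_N^{-1}-\mA^{-1}\|_{\bW^*\to\bW}\leq\frac C{\eps\log N}.
\end{equation}
\end{prop}
\begin{pf}
By Lemma \ref{Stab}, the sequence $\mA_N^{-1}g$ has a weak limit point in $\bX$. It solves $\mA u=g$ and satisfies \eqref{StabEq}. Now let $u\in\bX$ be any solution. Since $\mM$ and $\mK$ commute with $\zeta$, and $\zeta u=\Pi_N\zeta u$,
\begin{equation}\label{Err}
 \mA_N^{-1}g-\zeta u=\mA_N^{-1}\big((1-\zeta)g-\mM[\mP,\zeta]u\big).
\end{equation}
The term in parentheses tends to $0$ in $\bX^*$ by \eqref{Comm}. Hence $\mA_N^{-1}g\to u$ in $\bX$, which also proves uniqueness.

If $g\in\bW^*$, then $\|(1-\zeta)g\|_{\bX^*}\leq N^{-1/2}\|g\|_{\bW^*}$ and $\|(1-\zeta)u\|_\bW\leq N^{-1/2}\|u\|_\bX$. With \eqref{Err}, \eqref{Comm} and the second estimate in \eqref{StabEq}, we get
\[
 \|\mA_N^{-1}g-u\|_\bW\leq\frac C{\eps^{1/2}\log N}\big(\|g\|_{\bW^*}+\|u\|_\bX\big).
\]
The first estimate in \eqref{StabEq} now gives \eqref{Rate}.
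\end{pf}

\section{Scattering operator}\label{S5}

The damping term $2\mK^*\mK$ is removed by means of the following operators on $\bL$:
\[
 \mS_N(\omega):=\Id-2\mK\mA_N^{-1}\mK^*\quad(\omega\in\overline G),\qquad
 \mS(\omega):=\Id-2\mK\mA^{-1}\mK^*\quad(\omega\in G).
\]

\begin{prop}\label{Scat}
The operators $\mS_N$ and $\mS$ are contractions that differ from $\Id$ by trace class operators. Their determinants $\delta_N:=\det\mS_N$ and $\delta:=\det\mS$ are holomorphic in $G$ and bounded by $1$, and $\delta_N\to\delta$ pointwise. For all $q\in\bL$,
\begin{equation}\label{Det}
 |\delta_N|\,\|q\|_\bL\leq\|\mS_Nq\|_\bL,\qquad|\delta|\,\|q\|_\bL\leq\|\mS q\|_\bL .
\end{equation}
Finally $\delta_N$ and $\delta$ do not vanish on the segment $\eps=\eps_*$.
\end{prop}
\begin{pf}
Take $q\in\bL$ and $u=\mA_N^{-1}\mK^*q$. By \eqref{Coer},
\[
 \|\mS_Nq\|_\bL^2=\|q\|_\bL^2-4\Re\langle\mA u,u\rangle+4\|\mK u\|_\bL^2\leq\|q\|_\bL^2 .
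\]
The operator $\mS_N-\Id$ has finite rank, and $|\delta_N|$ is the product of the singular values of $\mS_N$. All of them are at most $1$, which proves $|\delta_N|\leq1$ and the first half of \eqref{Det}. For $\omega\in G$, we know that $\mA_N^{-1}\to\mA^{-1}$ strongly from $\bX^*$ to $\bX$, while $\mK:\bX\to\bL$ is Hilbert--Schmidt. So $\mS_N-\mS\to0$ in trace norm, and the assertions on $\mS$ and $\delta$ follow, holomorphy by Vitali's theorem.

For the last assertion we use the usual energy estimate. Let $u=\Pi_Nu$ and $v_n=\omega_nu_n$. Then
\[
 \langle\mP u,v\rangle=\sum_{n,m}\big\{\overline\omega_n(a_{n-m}\nabla u_m,\nabla u_n)-\omega_n(\rho_{n-m}v_m,v_n)\big\}-\sum_n\overline\omega_n\langle\Lambda(\omega_n)u_n,u_n\rangle_\Gamma .
\]
Symmetrizing and using \eqref{DtN}, we find
\[
 -\Im\langle\mP u,v\rangle\geq\Big(c_0\eps-\sum_n|n|b_n\Big)\sum_n\big(\|\nabla u_n\|^2+\|v_n\|^2\big).
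\]
For $\eps=\eps_*$ this implies $\|u\|_\bL\leq C\|\Pi_N\mP u\|_\bL$. Apply it to $u=\mA_N^{-1}\mK^*q$, for which $\Pi_N\mM\mP u=\Pi_N\mK^*\mS_Nq$. Since $q=\mS_Nq+2\mK u$, we obtain $\|q\|_\bL\leq C\|\mS_Nq\|_\bL$ uniformly in $N$. Hence $\mS_N$ and $\mS$ are injective, and their determinants are nonzero.
\end{pf}

\begin{prop}\label{Equiv}
Let $\omega\in G$. The map $u\mapsto\mK u$ is an isomorphism from the kernel of $\mP(\omega)$ in $\bX$ onto $\ker\mS(\omega)$. If $\delta(\omega)\neq0$, then for each $f\in\bX^*$ Problem \eqref{Pb} has a unique solution $u=\mR(\omega)f$ in $\bX$, where
\begin{equation}\label{Res}
 \mR=\mA^{-1}\big(\Id+2\mK^*\mS^{-1}\mK\mA^{-1}\big)\mM .
\end{equation}
Moreover
\begin{equation}\label{ResBound}
 \|\delta\mR\|_{\bW^*\to\bW}\leq C,\qquad\|\delta\mR\|_{\bX^*\to\bW}\leq C\eps^{-1/2}.
\end{equation}
If $\omega\in\overline G$ and $\delta_N(\omega)\neq0$, then \eqref{HB} is uniquely solvable, and \eqref{Res}--\eqref{ResBound} hold with an index $N$ on $\mR,\mA,\mS,\delta$.
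\end{prop}
\begin{pf}
For $u\in\bX$, the equation $\mP u=f$ means $\mA u=\mM f+2\mK^*\mK u$. This is equivalent to the pair of equations $u=\mA^{-1}(\mM f+2\mK^*q)$ and $q=\mK u$. Given the first of them, the second reads $\mS q=\mK\mA^{-1}\mM f$. This proves the statement on kernels and \eqref{Res}. The bounds follow from \eqref{StabEq} and \eqref{Det}. The truncated case is identical.
\end{pf}

By \eqref{Rate} and \eqref{Res}, $\delta_N\mR_N\to\delta\mR$ in the norm $\bW^*\to\bW$ wherever $\delta\neq0$. These functions are uniformly bounded, so their singularities are removable. Thus $\delta_N\mR_N$ and $\delta\mR$ are bounded holomorphic functions in $G$, and the convergence holds at every point of $G$.

The zeros of $\delta$ are the quasi-frequencies of the exponentially growing outgoing modes that lie in $\bX$. They form a discrete subset of $G$, and each carries finitely many independent modes.

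\section{Limiting absorption}\label{S6}

\begin{thm}\label{LAP}
Assume \eqref{A1}--\eqref{A2}. There is a set $I_0\subset I$ of full measure, independent of the source, such that for all $\xi\in I_0$ and $f\in\bW^*$ the limit
\[
 u=\mR(\xi)f:=\lim_{\eps\downarrow0}\mR(\xi+i\eps)f
\]
exists in $\bW$ and solves $\mP(\xi)u=f$. It satisfies
\[
 \|u\|_\bW^2+\sum_n|\Phi_n(u)|\leq C|\delta(\xi)|^{-2}\|f\|_{\bW^*}^2,
\]
where $\delta(\xi)\neq0$ on $I_0$ and $\log|\delta|\in\mL^1_{\rm loc}(I)$.
\end{thm}
\begin{pf}
Apply (H1) to $\delta\mR$ and to $\delta$, and (H2) to $\delta$, which is not identically zero by Proposition \ref{Scat}. Let $I_0$ be the set where both limits exist and $\delta(\xi)\neq0$. The limit $u$ then exists, and \eqref{ResBound} bounds its norm. It solves the equation because $\Lambda$ is strongly continuous. For $u^N=\mR_N(\omega)f$, Lemma \ref{Photon} gives
\[
 \sum_n|\Phi_n(u^N)|\leq\|f\|_{\bW^*}\|u^N\|_\bW+C\|u^N\|_\bW^2 .
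\]
Let $N\to\infty$, then $\eps\to0$, and use Fatou's lemma.
\end{pf}

Since $I\Subset(0,1)$ is arbitrary, the theorem applies to almost every real frequency. The solution always radiates a finite flux of photons. We shall see in Section \ref{S8} that it need not belong to $\bX$. The next result shows that no other solution can.

\begin{prop}\label{Unique}
Let $\xi\in I_0$ and $f\in\bW^*$, with all $f_n$ supported in a fixed compact subset of $B$. If $v\in\bX$ solves $\mP(\xi)v=f$, then $v=\mR(\xi)f$. In particular $\mP(\xi)$ is injective on $\bX$.
\end{prop}
\begin{pf}
Let $\mR_0(k)$ be the outgoing resolvent of $-\Delta-k^2$ in $\RR^d$. We use the classical estimate $\|\mR_0(k)\|_{\mL^2(B)\to\mH^j(B)}\leq C|k|^{j-1}$, valid for $j=0,1,2$, $0\leq\Im k\leq\tau$ and $|\Re k|\geq c$, see \cite{Agmon}. By scaling,
\[
 k\,\partial_k\mR_0(k)g=(d-2)\mR_0(k)g+x\cdot\nabla\mR_0(k)g-\mathrm{div}\,\mR_0(k)(xg),
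\]
so $\partial_k\mR_0(k)$ obeys the same estimate for $j=0,1$.

Choose $\chi_1,\chi_2\in\mathcal C_c^\infty(B)$ with $\chi_1=1$ near $\overline B_0$ and near the above compact set, and $\chi_2=1$ near $\operatorname{supp}\chi_1$. Put $g_n=[\Delta,\chi_1]v_n$, so that $\|g_n\|\leq C|v_n|_n$ and $(1-\chi_1)v_n=\mR_0(\xi_n)g_n$. For $\omega=\xi+i\eps$ define
\[
 e_n:=(\mR_0(\omega_n)-\mR_0(\xi_n))g_n,\qquad v^\eps:=v+(1-\chi_2)e .
\]
Then $|e_n|_n\leq C\eps|v_n|_n$, so $v^\eps\to v$ in $\bX$. We also have $v_n^\eps=\chi_2v_n+(1-\chi_2)\mR_0(\omega_n)g_n$, which is outgoing at the frequency $\omega_n$. Hence
\[
 \mP(\omega)v^\eps-f=(\mP(\omega)-\mP(\xi))(\chi_2v)+[\Delta,\chi_2]e .
\]
Since $|\omega_n\omega_m-\xi_n\xi_m|\leq C\eps(\jb n+\jb m)$, the right side is $O(\eps)$ in $\bX^*$. By \eqref{ResBound}, $\|v^\eps-\mR(\omega)f\|_\bW=O(\eps^{1/2}/|\delta(\omega)|)$, and this tends to $0$.
\end{pf}

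\section{Convergence of harmonic balance}\label{S7}

\begin{thm}\label{Conv}
Assume \eqref{A1}--\eqref{A2}. There is $C_1$ such that, if $\omega\in G$ and $|\delta(\omega)|\,\eps\log N\geq C_1$, then \eqref{HB} is uniquely solvable and
\[
 \|\mR_N(\omega)-\mR(\omega)\|_{\bW^*\to\bW}\leq\frac C{|\delta(\omega)|^2\,\eps\log N}.
\]
Consequently, if $\eps_N\to0$ and $\eps_N\log N\to\infty$, then
\[
 \mR_N(\xi+i\eps_N)f\to\mR(\xi)f\quad\text{in }\bW,\qquad\text{for all }\xi\in I_0\text{ and }f\in\bW^* .
\]
\end{thm}
\begin{pf}
By \eqref{Rate} we have $\|\mS_N-\mS\|\leq C/(\eps\log N)$, while $\|\mS^{-1}\|\leq1/|\delta|$ by \eqref{Det}. For $C_1$ large, a Neumann series gives $\|\mS_N^{-1}\|\leq2/|\delta|$ and $\|\mS_N^{-1}-\mS^{-1}\|\leq C|\delta|^{-2}/(\eps\log N)$. Insert these bounds and \eqref{Rate} into \eqref{Res}. The last assertion follows from Theorem \ref{LAP}, because $\delta(\xi+i\eps_N)\to\delta(\xi)\neq0$.
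\end{pf}

The condition on $\eps_N$ does not involve the medium. It has a simple meaning. A wave whose frequency grows exponentially reaches the harmonic $N$ after a time of order $\log N$, and it has to be absorbed before then.

With less absorption, the truncated problem is still uniquely solvable at almost every $\xi$, since $\delta_N\not\equiv0$. Its solutions may fail to converge, but they cannot converge to a wrong limit.

\begin{prop}\label{NoWrong}
Let $N_j\to\infty$, $0\leq\eps_j\to0$ and $f,g\in\bW^*$. If $\langle g,\mR_{N_j}(\xi+i\eps_j)f\rangle$ converges for all $\xi$ in a measurable set $E\subset I$, then its limit is $\langle g,\mR(\xi)f\rangle$ for almost every $\xi\in E$.
\end{prop}
\begin{pf}
Let $\ell(\xi)$ be the complex conjugate of the limit. Set $p_N=\delta_N\overline{\langle g,\mR_Nf\rangle}$ and $p=\delta\,\overline{\langle g,\mR f\rangle}$. These are uniformly bounded holomorphic functions, and $p_N\to p$ in $G$. On $E\cap\{|\ell|\leq M\}$, the functions $p_{N_j}(\xi+i\eps_j)-\ell(\xi)\delta_{N_j}(\xi+i\eps_j)$ are bounded and tend to $0$. By (H3) their weak-$*$ limit is $p-\ell\delta$. Hence $p=\ell\delta$ almost everywhere on $E$.
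\end{pf}

\section{A lossless ring that absorbs}\label{S8}

Take $d=2$, with polar coordinates $(r,\vartheta)$, and let $B$ be the unit disc. Set $\cR=\{1/4<r<1/2\}$ and $\cC=\{1/2<r<1\}$. Fix $\beta\in(0,1)$, as small as we like, and consider
\begin{equation}\label{Medium}
 a=\Id,\qquad\rho=r^{-2}\big(1+\beta\cos(\vartheta-t)\big)\ \text{ in }\cR,\qquad\rho=1\ \text{ elsewhere}.
\end{equation}
This is a ring whose permittivity is modulated by a single travelling wave. It satisfies \eqref{A1}--\eqref{A2}.

We work with sequences of the form $u_n=\su_n(r)e^{in\vartheta}$. They are the fixed points of the group $u_n(r,\vartheta)\mapsto e^{-in\alpha}u_n(r,\vartheta+\alpha)$, which commutes with $\mP$ and $\Pi_N$. So this form is preserved by $\mP$, $\mR$ and $\mR_N$. With $y=\log r$, we have in $\cR$
\begin{equation}\label{Tri}
 r^2e^{-in\vartheta}(\mP u)_n=-\partial_y^2\su_n+(n^2-\omega_n^2)\su_n-\frac\beta2\,\omega_n\big(\omega_{n-1}\su_{n-1}+\omega_{n+1}\su_{n+1}\big).
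\end{equation}
On such sequences we use the bilinear pairing $\{f,u\}:=\sum_n\int_0^1\mathsf f_n\su_n\,r\,dr$, extended by duality. The operator $\mP$ is tridiagonal in $n$ and symmetric for this pairing, so that
\begin{equation}\label{Sym}
 \{\mP u,v\}=\{\mP v,u\}
\end{equation}
whenever $u$ or $v$ is finite. Applying this to $\zeta v$ and using \eqref{Comm}, we see that \eqref{Sym} also holds if $u,v\in\bX$ and $\mP u,\mP v\in\bX^*$.

\begin{lem}\label{UC}
If $u\in\bH^\nu$ solves $\mP(\omega)u=0$ in the interior of $B$ and vanishes in $\cC$, then it vanishes in $\cR$.
\end{lem}
\begin{pf}
Since $u=0$ in $\cC$, the distribution $U=\sum u_ne^{-i\omega_nt}$ solves \eqref{wave} with $F=0$ in $1/4<r<1$, with $\rho$ given there by the first formula in \eqref{Medium}. This equation has analytic coefficients, and the cylinders $r=\mathrm{const}$ are noncharacteristic. The support of $U$ is periodic in $t$. If it met $\{r>1/4\}$, the function $r$ would therefore attain its maximum on it, contradicting Holmgren's theorem \cite[Thm.~8.6.5]{Hormander}.
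\end{pf}

We now construct two families of approximate solutions. They describe photons that travel up and down the ladder of harmonics. Put $\mu_\pm:=\pm2i\omega/\beta$, and let $\mathcal D$ be the space of smooth functions of $y$ with compact support in $(-\log4,-\log2)$.

\begin{lem}\label{Quasi}
There exist an integer $J$, independent of $I$, and operators $\mT_\pm(k)=\Id+\sum_{j=1}^Jk^{-j}t_j^\pm$, where the $t_j^\pm$ are polynomials in $\omega$ and $\partial_y^2$, with the following property. For $\varphi\in\mathcal D$ define $\psi^\pm(\omega,\varphi)$ by
\[
 \psi_n^\pm:=(\pm i)^n\,\omega_n^{\mu_\pm-1}\,\big(\mT_\pm(\omega_n)\varphi\big)(y)\,e^{in\vartheta}\quad(n\geq1),\qquad\psi_n^\pm:=0\quad(n\leq0).
\]
Then $g^\pm(\omega,\varphi):=\mP(\omega)\psi^\pm(\omega,\varphi)$ belongs to $\bW^*$, is holomorphic in $\omega$ near $\overline G$, and has norm at most $C\|\varphi\|_{\mathcal C^{2J+2}}$.
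\end{lem}
\begin{pf}
Let $\su_n=(\pm i)^nk^{-1}w(k)$ with $k=\omega_n$. Since $n^2-k^2=\omega^2-2\omega k$, the right side of \eqref{Tri} equals $-(\pm i)^n\mathcal L_\pm w$, where
\[
 \mathcal L_\pm w:=\pm\frac{i\beta}2\,k\big(w(k+1)-w(k-1)\big)+2\omega w(k)+k^{-1}(\partial_y^2-\omega^2)w(k).
\]
By the binomial series, for $\Re k>1$,
\[
 \mathcal L_\pm(k^\mu\varphi)=(2\omega\pm i\beta\mu)k^\mu\varphi+k^{\mu-1}(\partial_y^2-\omega^2)\varphi\pm i\beta\sum_{l\geq1}\binom\mu{2l+1}k^{\mu-2l}\varphi .
\]
For $\mu=\mu_\pm-j$, the first coefficient is $\mp i\beta j$. It vanishes for $j=0$ and only then. Starting from $t_0^\pm=\Id$, we can thus determine $t_1^\pm,\dots,t_J^\pm$ recursively so that the powers $k^{\mu_\pm-j}$, $0\leq j\leq J$, cancel in $\mathcal L_\pm(k^{\mu_\pm}\mT_\pm(k)\varphi)$. This gives
\[
 \|g_n^\pm\|\leq C\jb n^{2|\eps|/\beta-J-1}\|\varphi\|_{\mathcal C^{2J+2}},
\]
uniformly for $\omega$ near $\overline G$. Any $J>s+2\tau/\beta$ is suitable.
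\end{pf}

For $\varphi\neq0$ and large $n$, the norm $|\psi_n^\pm|_n$ is comparable to $n^{\mp2\eps/\beta}$. Hence $\psi^+\in\bX$ exactly when $\eps>0$, while $\psi^-\notin\bX$ for all $\eps\geq0$.

\begin{thm}\label{Ring}
For the medium \eqref{Medium} the following holds.
\begin{itemize}
\item[i)] There is a smooth source $f$, with a single nonzero harmonic and with support in $\cC$, that has this property. Let $N_j\to\infty$ and $\eps_j\geq0$ satisfy $\sup_j\eps_j\log N_j<\infty$. Then for almost every $\xi\in(0,1)$, at least one harmonic of $\mR_{N_j}(\xi+i\eps_j)f$ has no limit in the sense of distributions on $\cC$.
\item[ii)] For every $\xi\in I_0$ there is $f\in\bW^*$ such that $u=\mR(\xi)f$ vanishes outside $\cR$ and $-\Im\langle f,u\rangle>0$. In particular \eqref{MRrel} fails. For this source, \eqref{Pb} has no solution in $\bX$.
\end{itemize}
\end{thm}
\begin{pf}
Fix $\varphi\in\mathcal D\setminus\{0\}$, and write $\psi^\pm(\omega)$ and $g^\pm(\omega)$ for the corresponding sequences. We prove \emph{i)} in three steps.

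\medskip\noindent\emph{Choice of the source.} Fix $\omega^\circ\in G$ with $\delta(\omega^\circ)\neq0$. At this frequency, $v:=\mR g^--\psi^-$ solves $\mP v=0$. If $v$ vanished in $\cC$, it would vanish in $\cR$ by Lemma \ref{UC}. Then $\psi^-$ would be the restriction to $\cR$ of $\mR g^-\in\bX$, which is impossible. So there is a source $f$ with a single harmonic $\mathsf f(r)e^{in_0\vartheta}$, $\mathsf f\in\mathcal C_c^\infty(1/2,1)$, such that $\{f,v\}\neq0$.

The support of $f$ is disjoint from that of $\psi^\pm$. Hence \eqref{Sym} gives
\[
 \{g^-,\mR f\}=\{f,\mR g^-\}=\{f,v\}\neq0\quad\text{at }\omega^\circ .
\]
Since $\psi^+\in\bX$ for $\eps>0$, it also gives $\{g^+,\mR f\}=\{f,\psi^+\}=0$ at every point of $G$ where $\delta\neq0$. The function $\{g^-,\mR f\}$ does not depend on $I$ and is meromorphic in $(0,1)+i(0,\tau)$. So, for every choice of $I$, the function $\delta\{g^-,\mR f\}$ is bounded, holomorphic and not identically zero in $G$. By (H2), the solution $u(\xi):=\mR(\xi)f$ satisfies
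\begin{equation}\label{Amp}
 \{g^+(\xi),u(\xi)\}=0,\qquad\{g^-(\xi),u(\xi)\}\neq0\qquad\text{for almost every }\xi\in I .
\end{equation}

\medskip\noindent\emph{Reflection at the last harmonic.} Write $\omega^j=\xi+i\eps_j$, $u^j=\mR_{N_j}(\omega^j)f$ and $k_j=\omega^j+N_j+1$. Set
\[
 \varphi_j^\pm:=\mT_\mp(k_j)\varphi,\qquad\lambda_j:=(-1)^{N_j+1}k_j^{4i\omega^j/\beta},\qquad
 \psi:=\psi^+(\omega^j,\varphi_j^+)-\lambda_j\psi^-(\omega^j,\varphi_j^-).
\]
Since $\mT_+$ and $\mT_-$ commute, we have $\psi_{N_j+1}=0$, and also $\psi_{-N_j-1}=0$. For large $j$, the indices $\pm(N_j+1)$ are the only ones at which $\mP u^j$ can differ from $f$. Hence $\{\mP\psi,u^j\}=\{\mP u^j,\psi\}=\{f,\psi\}=0$. With $g_j^\pm:=g^\pm(\omega^j,\varphi_j^\pm)$, this reads
\begin{equation}\label{Refl}
 \{g_j^+,u^j\}=\lambda_j\{g_j^-,u^j\}.
\end{equation}
By Lemma \ref{Quasi}, $g_j^\pm\to g^\pm(\xi)$ in $\bW^*$. The modulus $|\lambda_j|$ is comparable to $N_j^{-4\eps_j/\beta}$. By assumption it is thus bounded above and away from zero.

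\medskip\noindent\emph{Divergence.} Choose a countable dense family of test functions in $\cC$. Let $E\subset I$ be the measurable set where every harmonic of $u^j$, tested against every member of this family, converges. We must show that $E$ is a null set. By Proposition \ref{NoWrong}, for almost every $\xi\in E$ the limits are those given by $u(\xi)$. Fix such a $\xi$ at which \eqref{Amp} holds, and put
\[
 d_j:=\delta_{N_j}(\omega^j),\qquad z^j:=d_j\big(u^j-u(\xi)\big).
\]
The sequence $z^j$ is bounded in $\bW$ by \eqref{ResBound}. Each of its weak limit points vanishes in $\cC$ and solves the homogeneous equation in the interior of $B$. So it vanishes in $\cR$ by Lemma \ref{UC}. Since $g^\pm(\xi)$ is supported in $\cR$, we conclude that $\{g_j^\pm,z^j\}\to0$. Then \eqref{Refl} yields
\[
 d_j\big(\{g_j^+,u(\xi)\}-\lambda_j\{g_j^-,u(\xi)\}\big)\to0 .
\]
By \eqref{Amp}, the factor in parentheses stays away from zero. Hence $\delta_{N_j}(\xi+i\eps_j)\to0$ almost everywhere on $E$. By (H3) and dominated convergence, $\delta=0$ almost everywhere on $E$. So $E$ is a null set by (H2). Since $I$ is arbitrary, \emph{i)} is proved.

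\medskip
For \emph{ii)}, take $f=g^+(\xi)$. For $\omega=\xi+i\eps$ with $\eps>0$ small, we have $\mR(\omega)g^+(\omega)=\psi^+(\omega)$, because $\psi^+(\omega)\in\bX$. Moreover $g^+(\omega)-f=O(\eps)$ in $\bW^*$. By \eqref{ResBound}, $u=\mR(\xi)f=\psi^+(\xi)$. This solution is supported in $\cR$, so that $\Phi_n(u)=0$ for all $n$. On the other hand, by \eqref{Tri} and Hermitian symmetry,
\[
 -\Im\sum_{n\leq l}(f_n,u_n)=\pi\beta\,\Im\int\xi_{l+1}\su_{l+1}\,\overline{\xi_l\su_l}\;dy
 \;\longrightarrow\;\pi\beta\int|\varphi|^2dy\qquad(l\to\infty).
\]
Hence $-\Im\langle f,u\rangle>0$. Finally $u\notin\bX$, so Proposition \ref{Unique} excludes any solution in $\bX$.
\end{pf}

In \emph{i)}, the source lies outside the ring and illuminates it with a cylindrical wave. The divergence is observed outside the ring too, that is, on the scattering coefficients. Taking $\eps_j=0$ shows that harmonic balance as it is usually practised can diverge at almost every frequency, along any prescribed sequence of truncations. The reason is visible in \emph{ii)} and \eqref{Refl}: the true solution carries a constant flux of photons to infinite frequency, and the truncation sends this flux back.

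Together, Theorems \ref{Conv} and \ref{Ring} show that a sequence $\eps_N\to0$, $\eps_N\geq0$, gives almost everywhere convergence for every medium satisfying \eqref{A1}--\eqref{A2} if and only if $\eps_N\log N\to\infty$. We have not described the exceptional set of frequencies beyond its measure, and we do not claim that the exponent $s>d/2$ is optimal.

\end{document}
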